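\documentclass[aps,prd,preprint,nofootinbib]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\def\tr{{\rm tr}}
\def\YM{{\rm YM}}
\def\CS{{\rm CS}}
\def\cJ{{\cal J}}
\def\cN{{\cal N}}
\def\cV{{\cal V}}

\begin{document}

\title{Weak Interactions in Holographic QCD beyond Factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the double-trace description of weak interactions in holographic QCD beyond large $N_c$ factorization. For 5D Yang-Mills-Chern-Simons models with arbitrary warp factors, we obtain the complete $1/N_c$ correction to the product of two left-handed currents, at leading order in the chiral expansion. It consists of a Yang-Mills part and a Chern-Simons part, the latter missing from earlier holographic calculations. We prove that in every geometry both parts lower $B_K$ and the $\Delta I=3/2$ amplitude, and that the Yang-Mills part is bounded above and below by the $\pi^0\gamma^*\gamma^*$ form factor. In the Sakai-Sugimoto model the correction is finite even for a point-like Fermi vertex, and exceeds 83\% for the standard parameters. In the Hard Wall model we find its integrand in closed form, and the Chern-Simons part dominates at short distances in the ratio $36:11$.
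\end{abstract}

\maketitle

\section{Introduction}

Holographic QCD describes the mesons of large $N_c$ QCD by a classical gauge theory in 5 dimensions \cite{SS,SonSt,EKSS,HS}. It gives correlators of the chiral currents as functions of momentum, with the whole tower of spin-one mesons included. This is the information one needs for non-leptonic weak processes, where the momentum of the $W$ boson is integrated over.

Gazit and Yee \cite{GY} introduced the Fermi interaction into this framework as a double-trace deformation \cite{Witten}, which ties the boundary value of the 5D gauge field to its normalizable mode. The method was applied to kaon decays in Ref.~\cite{CCD}. As noted in Ref.~\cite{GY}, at first order in $G_F$ it amounts to the replacement $\langle JJ\rangle\to\langle J\rangle\langle J\rangle$. It therefore gives $B_K=3/4$ in every model, and no long-distance contribution to the $\Delta I=1/2$ rule.

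The non-factorizable $1/N_c$ correction has been estimated in 4 dimensions from meson loops \cite{BBG}, from the extended Nambu-Jona-Lasinio model \cite{BP}, and from a few-resonance ansatz for current four-point functions \cite{PdR,HPdR}. Arguments that it lowers $B_K$ were given in Ref.~\cite{Gerard}, and its $N_c$ dependence has been studied on the lattice \cite{Donini}. The work closest to ours is that of Hambye, Hassanain, March-Russell and Schvellinger \cite{H1,H2}, who computed these four-point functions by summing Witten diagrams in a slice of $AdS_5$. Their calculation covers one geometry and keeps only the Yang-Mills vertices. The Chern-Simons term, which the anomaly requires, enters at the same order in $N_c$. That pairs of odd-parity vertices contribute in QCD was already noted in Ref.~\cite{PdR}.

Here we solve the problem for all warp factors at once, with the Chern-Simons term included. The answer is simple enough that its sign, and bounds on its size, can be proved without choosing a geometry. To our knowledge the general formula, the Chern-Simons contribution, the bounds and the Sakai-Sugimoto result are new.

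We work in Euclidean signature. Let $S[l,r]$ be the 5D on-shell action with sources $l_\mu$, $r_\mu$ for the left and right currents, and let $J_\mu$ be the left current, so that $\langle J\rangle=-\delta S/\delta l$. As usual for double-trace deformations \cite{GK}, we generate the interaction by integrating over the source,
\begin{equation}
e^{-\Gamma[r]}=\int {\cal D}l\;\exp\left(-{\sqrt2\over 16G_F}\int l^a_\mu R^{-1}l^a_\mu-S[l,r]\right)\quad .\label{HSint}
\end{equation}
Here $a$ runs over the weakly coupled generators, and $R(Q^2)\geq0$ with $R(0)=1$. The Fermi vertex has $R=1$ and $W$ exchange has $R=M_W^2/(Q^2+M_W^2)$. The limit $R=\theta(\Lambda^2-Q^2)$ defines the four-quark operator with a cutoff on the momentum flowing between the currents, as in Ref.~\cite{BP}.

The saddle point of (\ref{HSint}) is $l^a={8G_F\over\sqrt2}R\langle J^a\rangle$, which for $R=1$ is the boundary condition of Ref.~\cite{GY}. If we keep the fluctuations of $l$ as well, the term of first order in $G_F$ is $-{4G_F\over\sqrt2}\int d^4x\,\langle J^a\cdot J^a\rangle$, where in a translation invariant background
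\begin{equation}
\langle J^a\cdot J^b\rangle=\langle J^a\rangle\cdot\langle J^b\rangle-\int{d^4q\over(2\pi)^4}\,R(Q^2)\,{\delta^2S\over\delta l^a_\mu(q)\,\delta l^b_\mu(-q)}\bigg|_{l=0}\quad .\label{presc}
\end{equation}
We write $Q=|q|$ and omit the momentum delta function. The two terms are of order $N_c^2$ and $N_c$. Bulk loops correct the first term at relative order $1/N_c$, but at lowest chiral order the Ward identity makes this a renormalization of $f_\pi$. The rest of the $1/N_c$ correction is the second term, evaluated with the classical 5D action. We now compute it.

\section{Implementation}

{\it The class of models}

We consider a $U(N_f)$ gauge field on an interval whose two ends are the UV boundaries for the left and right currents \cite{SonSt}. The fifth coordinate can always be chosen to make one of the two warp factors constant, so that
\begin{equation}
S_{5D}={f_\pi^2\over4}\int d^4x\int_0^1dy\;\tr\left[F_{y\mu}^2+{1\over2}\rho(y)F_{\mu\nu}^2\right]+{iN_c\over24\pi^2}\int\omega_5(A)\quad .\label{action}
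\end{equation}
Here $F=dA-iA\wedge A$, $d\omega_5=\tr F^3$, $A_\mu(0)=l_\mu$ and $A_\mu(1)=r_\mu$. The massless pion is the constant mode $A_y=2\pi(x)/f_\pi$, and in this normalization the physical $f_\pi$ is 92 MeV. The geometry is encoded in $\rho$. We assume only that it is positive and continuous inside the interval, with
\begin{equation}
\rho(y)=\rho(1-y)\quad,\qquad\int_0^1dy\,y(1-y)\rho<\infty\quad .\label{assume}
\end{equation}
The first condition is parity, and the second says that the pion charge radius is finite. Both hold in the Sakai-Sugimoto model, and in the Hard Wall model with chiral symmetry broken by boundary conditions \cite{HS}.

Our results will involve a single function, the bulk-to-boundary propagator $\psi(y)$,
\begin{equation}
L\psi=0\quad,\qquad L\equiv-\partial_y^2+Q^2\rho\quad,\qquad\psi(0)=1\quad,\quad\psi(1)=0\quad .\label{psi}
\end{equation}
It is positive for $y<1$, convex and decreasing. Let $G$ be the inverse of $L$ with Dirichlet conditions, and let $(g_1,g_2)=\int_0^1dy\,g_1g_2$. The identity $L(\psi\zeta)=-(\psi^2\zeta')'/\psi$ gives
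\begin{equation}
(g,Gg)=\int_0^1{dy\over\psi^2(y)}\left(\int_y^1dy'\,g\,\psi\right)^2\quad .\label{quad}
\end{equation}

\bigskip
{\it An exact background}

At order $p^2$ in the chiral limit, chiral symmetry requires $J\cdot J$ to be represented by a bilinear in the lowest order mesonic left current $\cJ_\mu$. The only other covariant, $D_\mu\cJ_\mu$, vanishes by the equation of motion. We can thus determine the bilinear on any convenient family of solutions. Background fields were used for this purpose in the sigma model in Ref.~\cite{FG}, and the advantage of purely right-handed sources was pointed out in Refs.~\cite{PdR,HPdR}.

For $l=0$ and constant $r_\mu={\rm diag}(r_{1\mu},\dots,r_{N_f\mu})$, the field
\begin{equation}
\bar A_\mu=y\,r_\mu\quad,\qquad\bar A_y=0
\end{equation}
solves the full equations of motion for every $\rho$. Indeed all components commute, $\bar F_{y\mu}=r_\mu$ is constant, $\bar F_{\mu\nu}=0$ and $\bar F\wedge\bar F=0$. It carries the current $\cJ_\mu={1\over2}f_\pi^2r_\mu$. These backgrounds suffice, because a Lorentz scalar bilinear is fixed by its values on $r_\mu=n_\mu r$ with $n_\mu$ a fixed vector, and one Hermitian matrix $r$ can be diagonalized by the unbroken $U(N_f)$.

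Now write $A=\bar A+a$, and take the $(i,j)$ matrix element of $a$ with momentum $q$. Define
\begin{equation}
k=r_j-r_i\quad,\qquad s=r_i+r_j\quad,\qquad p(y)=q+yk\quad,\qquad\phi=ia_y\quad .
\end{equation}
The background covariant derivative acts as $D_\mu=ip_\mu$. The terms of $\tr F_{y\mu}^2$ quadratic in $a$ are $\tr(a_\mu'-D_\mu a_y)^2-2i\,\tr(r_\mu[a_y,a_\mu])$, and those of $\omega_5$ are ${3\over2}\tr[\bar F(a\,Da+Da\,a)]$. The Chern-Simons surface terms vanish at this order, since $\bar A_\mu=0$ at $y=0$ and $a_\mu=0$ at $y=1$. The quadratic action is therefore ${f_\pi^2\over4}\sum_{ij}\int{d^4q\over(2\pi)^4}\int dy\,{\cal E}$, with
\begin{eqnarray}
{\cal E}&=&|a'-p\phi|^2+(\phi\,k\cdot a^*+{\rm c.c.})+\rho\left(p^2|a|^2-|p\cdot a|^2\right)+c\,\epsilon_{\mu\nu\alpha\beta}\,s_\mu a_\nu^*p_\alpha a_\beta\quad,\nonumber\\
c&=&{N_c\over4\pi^2f_\pi^2}\quad .\label{E}
\end{eqnarray}
The sign of the last term depends on the orientation and will not matter.

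On the solution with $a(0)=l$ and $a(1)=0$, we write $\int dy\,{\cal E}=l_\mu^*K^{ij}_{\mu\nu}l_\nu$. For the flavor matrix of currents, (\ref{presc}) becomes
\begin{equation}
\langle J_{ij}\cdot J_{mn}\rangle=\cJ_{ij}\cdot\cJ_{mn}-{f_\pi^2\over2}\,\delta_{in}\delta_{jm}\int{d^4q\over(2\pi)^4}\,R\,K^{ij}_{\mu\mu}\quad .\label{JJK}
\end{equation}
The value of $K$ at $r=0$ contains the usual boundary divergence. It multiplies the unit operator, and we drop it. The terms we keep are finite by (\ref{assume}).

\bigskip
{\it Solving the fluctuations}

For a potential $\cV(y)$, let $E[\cV]$ be the stationary value of $\int dy\,(v'^2+\cV v^2)$ with $v(0)=1$ and $v(1)=0$. Second order perturbation theory gives
\begin{equation}
E[Q^2\rho+\delta\cV]=E[Q^2\rho]+(\psi,\delta\cV\,\psi)-(\delta\cV\,\psi,G\,\delta\cV\,\psi)+\cdots\quad .\label{pert}
\end{equation}
We need $K_{\mu\mu}$ to second order in $k$ and $s$. There is no term of order $ks$, as it would be a scalar built from one $\epsilon$ tensor and only three vectors. We may therefore switch on $k$ and $s$ separately.

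Take $s=0$ first. Then (\ref{E}) has real coefficients, and we may take the fields real. The two polarizations orthogonal to both $q$ and $k$ each give $E[\rho p^2]$. In the plane of $q$ and $k$ we use a frame that rotates with $p(y)$, writing $a=\alpha\,e_\parallel+v\,e_\perp$ with $e_\parallel=p/|p|$. Let $\vartheta(y)$ be the polar angle of $p$ and $\sigma=|p|'/|p|$, so that $k=|p|(\sigma e_\parallel+\vartheta'e_\perp)$. Then
\begin{equation}
{\cal E}=(\alpha'-\vartheta'v-|p|\phi)^2+2|p|\phi\,(\sigma\alpha+\vartheta'v)+(v'+\vartheta'\alpha)^2+\rho p^2v^2\quad .
\end{equation}
The field $\phi$ is algebraic. Eliminating it turns the first two terms into $2(\alpha'-\vartheta'v)(\sigma\alpha+\vartheta'v)-(\sigma\alpha+\vartheta'v)^2$. The condition $p''=0$ reads $\sigma'=\vartheta'^2-\sigma^2$ and $\vartheta''=-2\sigma\vartheta'$. With these identities all dependence on $\alpha$ collects into a total derivative,
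\begin{equation}
{\cal E}=v'^2+(\rho p^2-3\vartheta'^2)v^2+\left(\sigma\alpha^2+2\vartheta'\alpha v\right)'\quad .
\end{equation}
The polarizations have decoupled to all orders in the background. Inserting the values of $\vartheta'^2$ and $\sigma(0)$, we find
\begin{equation}
K_{\mu\mu}\Big|_{s=0}=2E[\rho p^2]+E\left[\rho p^2-3\,{k^2Q^2-(k\cdot q)^2\over p^4}\right]-{k\cdot q\over Q^2}\quad .\label{Kk}
\end{equation}

Next take $k=0$. The longitudinal mode is now pure gauge. The matrix $\epsilon_{\mu\nu\alpha\beta}s_\mu q_\alpha$ is real and antisymmetric, and on the three transverse modes its eigenvalues are $0$ and $\pm iw$, with $w^2=s^2Q^2-(s\cdot q)^2$. Hence
\begin{equation}
K_{\mu\mu}\Big|_{k=0}=E[Q^2\rho]+E[Q^2\rho+icw]+E[Q^2\rho-icw]\quad .\label{Ks}
\end{equation}

We expand (\ref{Kk}) and (\ref{Ks}) by (\ref{pert}), using $p^2=Q^2+2y\,k\cdot q+y^2k^2$, and average over the direction of $q$. The linear terms drop out, and $q_\mu q_\nu\to Q^2\delta_{\mu\nu}/4$. With the notation
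\begin{equation}
u=y\psi\quad,\qquad\cN=(\psi,\psi)\quad,\qquad X=Q^2(u,\rho u)-Q^4(\rho u,G\rho u)\quad,\label{NX}
\end{equation}
each of the three potentials $\rho p^2$ gives $k^2X/Q^2$, the term $-3\vartheta'^2$ gives $-9k^2\cN/(4Q^2)$, and (\ref{Ks}) gives ${3\over2}c^2s^2Q^2(\psi,G\psi)$. The sum is
\begin{equation}
\overline{K_{\mu\mu}}=-{3\over4Q^2}\left(k^2\,\omega_\YM-s^2\,\omega_\CS\right)\quad,
\end{equation}
where
\begin{equation}
\omega_\YM(Q^2)=3\cN-4X\quad,\qquad\omega_\CS(Q^2)=2c^2Q^4\,(\psi,G\psi)\quad .\label{omega}
\end{equation}
Finally we insert this in (\ref{JJK}), set $r=2\cJ/f_\pi^2$ and restore flavor covariance. The result is
\begin{eqnarray}
J_{ij}\cdot J_{mn}&\to&\cJ_{ij}\cdot\cJ_{mn}-(\Delta_\YM+\Delta_\CS)\,\cJ_{in}\cdot\cJ_{mj}\nonumber\\
&&+\,{1\over2}(\Delta_\YM-\Delta_\CS)\left[\delta_{in}(\cJ^2)_{mj}+\delta_{mj}(\cJ^2)_{in}\right]\quad,\label{main}
\end{eqnarray}
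with
\begin{equation}
\Delta_{\YM,\CS}={3\over16\pi^2f_\pi^2}\int_0^\infty dQ^2\,R(Q^2)\,\omega_{\YM,\CS}(Q^2)\quad .\label{Delta}
\end{equation}
We write $\Delta=\Delta_\YM+\Delta_\CS$. The classical boundary condition gives only the first term of (\ref{main}).

\bigskip
{\it Sign and size of the correction}

By (\ref{quad}), $\omega_\CS>0$ for $Q>0$. The sign of $\omega_\YM$ is less obvious, since it is a difference of two positive terms. To settle it, we complete the square and write
\begin{equation}
X=\min_{\chi(0)=\chi(1)=0}\int_0^1dy\left[\chi'^2+Q^2\rho\,(u-\chi)^2\right]\quad .
\end{equation}
This shows $X\geq0$. Since $u$ vanishes at both ends, $\chi=u/2$ is an admissible trial function, and it gives $X\leq(u,Lu)/4$. Now $Lu=-2\psi'$, so $(u,Lu)=-\int dy\,y\,(\psi^2)'=\cN$. Therefore
\begin{equation}
2\cN\leq\omega_\YM\leq3\cN\quad .\label{bound1}
\end{equation}

We can trade $\cN$ for an observable. Let $\psi_{V,A}(y)=\psi(y)\pm\psi(1-y)$ be the vector and axial propagators. The pion profile is constant in $y$. Its charge form factor, and its $\pi^0\gamma^*\gamma^*$ form factor at equal virtualities, are therefore \cite{SS,HS,GR}
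\begin{equation}
F_\pi(Q^2)=\int_0^1dy\,\psi_V\quad,\qquad F_{\pi\gamma\gamma}(Q^2,Q^2)=\int_0^1dy\,\psi_V^2\quad,
\end{equation}
both normalized to one at $Q=0$. We have $4\cN=\int\psi_V^2+\int\psi_A^2$ and $|\psi_A|\leq\psi_V$, so $\cN\leq F_{\pi\gamma\gamma}/2$.

For the opposite bound, consider $0\leq y\leq{1\over2}$. There $\psi_V$ decreases, being convex and symmetric. The derivative of $\psi_A/\psi_V$ is a negative constant, the Wronskian, divided by $\psi_V^2$. This ratio is thus concave, and as it runs from 1 to 0 we get $\psi_A\geq(1-2y)\psi_V$. Chebyshev's integral inequality for the decreasing functions $(1-2y)^2$ and $\psi_V^2$ then gives $\int\psi_A^2\geq{1\over3}\int\psi_V^2$, that is, $\cN\geq F_{\pi\gamma\gamma}/3$. Together with (\ref{bound1}) and the Cauchy-Schwarz inequality, this proves
\begin{equation}
{2\over3}F_\pi^2(Q^2)\;\leq\;{2\over3}F_{\pi\gamma\gamma}(Q^2,Q^2)\;\leq\;\omega_\YM(Q^2)\;\leq\;{3\over2}F_{\pi\gamma\gamma}(Q^2,Q^2)\quad .\label{bound2}
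\end{equation}

Equations (\ref{omega})--(\ref{Delta}) and the inequalities (\ref{bound2}) are the central results of this paper. They hold at every $Q^2$ and for every geometry obeying (\ref{assume}).

\bigskip
{\it Two checks}

Comparing (\ref{main}) with the expressions for $B_K$ and $g_8$ in Refs.~\cite{PdR,H1}, we identify the two standard invariant functions as
\begin{equation}
W_{LRLR}=6\,(\omega_\YM+\omega_\CS)\quad,\qquad W_{LLRR}=-{3\over8}\,(\omega_\YM-\omega_\CS)\quad .
\end{equation}
They were found to be proportional in Ref.~\cite{H1}, and we see that the anomaly removes this property.

At small $Q$, first order perturbation theory around $\psi=1-y$ gives $3\cN=1-Q^2\int\rho\,y(1-y)^2(2-y)$ and $X=Q^2\int\rho\,y^2(1-y)^2$. The chiral couplings of (\ref{action}) are \cite{SS,HS}
\begin{equation}
L_2=2L_1=-{L_3\over3}={f_\pi^2\over4}\int dy\,\rho\,y^2(1-y)^2\quad,\qquad L_9={f_\pi^2\over4}\int dy\,\rho\,y(1-y)\quad .
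\end{equation}
Using $\rho(y)=\rho(1-y)$ we obtain $W_{LRLR}=6-24(3L_2+L_9)Q^2/f_\pi^2+\cdots$. Chiral perturbation theory requires $6-24(2L_1+5L_2+L_3+L_9)Q^2/f_\pi^2$ \cite{PdR}. Both the value and the slope agree, for every $\rho$.\footnote{The value $W_{LLRR}(0)=-3/8$ and the term ${3\over2}L_9$ in its slope agree with Ref.~\cite{HPdR}. The rest of the slope quoted there comes from the $L_3$ operator alone. It cannot be compared directly with ours, since the Skyrme term contains a second single-trace operator.}

The second check tests the short-distance behavior. Take $SU(n)$ Yang-Mills theory in $AdS_4$. It corresponds to $0<y<\infty$, $\rho=1$, $f_\pi^2/4\to1/g^2$ and $\psi=e^{-Qy}$, with three boundary dimensions. The factor 2 in (\ref{Kk}) becomes 1, and $q_\mu q_\nu\to Q^2\delta_{\mu\nu}/3$. From $(u,u)=1/(4Q^3)$, $(u,Gu)=5/(32Q^5)$ and $\cN=1/(2Q)$, we get
\begin{equation}
\overline{K_{\mu\mu}}={2k^2\over Q^3}\left({1\over4}-{4\over3}\cdot{5\over32}-{1\over2}\right)=-{11\over12}{k^2\over Q^3}\quad .
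\end{equation}
Since $\sum_{ij}k^2=2n\,\tr\,r^2$, the singlet $\tr\,J\cdot J$ is multiplied by $1+{11ng^2\over24\pi^2}\log\Lambda$. Its dimension is then $4-11ng^2/(24\pi^2)$. This is the value derived in Ref.~\cite{Ciccone}, both from Witten diagrams and from the Yang-Mills beta function.

\section{Exemplar Calculations}

{\it (1) $B_K$ and the $\Delta I=1/2$ rule in an arbitrary geometry}

When no flavor index is contracted, the second line of (\ref{main}) is absent. Operators symmetric or antisymmetric under $j\leftrightarrow n$ are then multiplied by $1-\Delta$ or $1+\Delta$, respectively. This applies to the $\Delta S=2$ operator, and to the two $\Delta S=1$ operators in the limit $m_c=m_u$, where the second line cancels between up and charm. The opposite signs are a known property of the $1/N_c$ expansion \cite{PichdR}. What we have proved is that $\Delta>0$. In every model (\ref{action}), each momentum shell enhances the pure $\Delta I=1/2$ operator and suppresses the one containing $\Delta I=3/2$.

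For three light flavors, take the Hamiltonian $z_1Q_1+z_2Q_2$ with $Q_1\propto J_{23}\cdot J_{11}$ and $Q_2\propto J_{13}\cdot J_{21}$. The Wilson coefficients are understood in the scheme defined by $R$. The couplings $g_8$ and $g_{27}$ multiply ${\cal L}_8=(\cJ^2)_{23}$ and ${\cal L}_{27}={2\over3}\cJ_{21}\cdot\cJ_{13}+\cJ_{23}\cdot\cJ_{11}$. For traceless $\cJ$ we have $\cJ_{21}\cdot\cJ_{13}={3\over5}({\cal L}_8+{\cal L}_{27})$ and $\cJ_{23}\cdot\cJ_{11}={3\over5}{\cal L}_{27}-{2\over5}{\cal L}_8$. Then (\ref{main}) gives
\begin{eqnarray}
B_K&=&{3\over4}(1-\Delta)\quad,\qquad g_{27}={3\over5}(z_1+z_2)(1-\Delta)\quad,\nonumber\\
g_8&=&{3z_2-2z_1\over5}\left(1+{3\over2}\Delta_\YM\right)-{z_2+6z_1\over10}\,\Delta_\CS\quad .
\end{eqnarray}
For the values $z_1\simeq-0.5$ and $z_2\simeq1.3$ near the charm scale \cite{H2}, both corrections increase $g_8$.

The pion charge radius alone already forces $\Delta$ to be large. Let $b(y)$ solve $-b''=\rho$ with $b(0)=b(1)=0$. Then $\psi_V=1-Q^2b+\cdots$, so that $\langle r_\pi^2\rangle=6\int dy\,b$. The function $e^{-Q^2b}$ has the same boundary values as $\psi_V$ and obeys $Le^{-Q^2b}=-Q^4b'^2e^{-Q^2b}\leq0$. By the maximum principle $\psi_V\geq e^{-Q^2b}$, and by Jensen's inequality $F_\pi\geq e^{-Q^2\langle r_\pi^2\rangle/6}$. With a cutoff $\Lambda$, (\ref{bound2}) now implies
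\begin{equation}
\Delta\;>\;{3\over8\pi^2f_\pi^2\langle r_\pi^2\rangle}\left(1-e^{-\Lambda^2\langle r_\pi^2\rangle/3}\right)\quad .\label{radius}
\end{equation}
Consider any geometry calibrated to $f_\pi=92$ MeV and $\langle r_\pi^2\rangle=0.434\,{\rm fm}^2$. At $\Lambda=1$ GeV it must have $\Delta>0.39$, so that $B_K<0.46$ in the chiral limit at this order in $1/N_c$. No choice of warp factor can bring it close to the factorized value $3/4$.

\bigskip
{\it (2) Point-like Fermi vertex in the Sakai-Sugimoto model}

In units $M_{KK}=1$, the Yang-Mills Lagrangian of this model is $\kappa\,\tr[{1\over2}(1+Z^2)^{-1/3}F_{\mu\nu}^2+(1+Z^2)F_{\mu Z}^2]$, with $\kappa=\pi f_\pi^2/4=\lambda N_c/(216\pi^3)$ \cite{SS}. Setting $Z=\cot\pi y$ brings it to the form (\ref{action}) with
\begin{equation}
\rho=\pi^2(\sin\pi y)^{-4/3}\quad .
\end{equation}
We can enclose $\psi$ between two elementary functions. From $\pi y(1-y)^2\leq\sin\pi y\leq\pi y$ we have
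\begin{equation}
\rho_-\leq\rho\leq\rho_+\quad,\qquad\rho_-=\pi^{2/3}y^{-4/3}\quad,\qquad\rho_+=\rho_-\,(1-y)^{-8/3}\quad .
\end{equation}
The function $\Phi(y)=(1+x)e^{-x}$ with $x=3Q(\pi y)^{1/3}$ solves $\Phi''=Q^2\rho_-\Phi$, and $(1-y)\Phi({y\over1-y})$ solves the same equation with $\rho_+$. The maximum principle gives
\begin{equation}
(1-y)\,\Phi\left({y\over1-y}\right)\leq\psi(y)\leq\Phi(y)\quad .
\end{equation}
We square this and integrate over $Q^2$ first, using $\int_0^\infty dQ^2\,\Phi^2(y)={1\over4}(\pi y)^{-2/3}$. The remaining $y$ integrals are Euler beta functions, and
\begin{equation}
{B({1\over3},{11\over3})\over4\pi^{2/3}}={20\,\pi^{1/3}\over81\sqrt3}\;\leq\;\int_0^\infty dQ^2\,\cN\;\leq\;{3\over4\pi^{2/3}}\quad .
\end{equation}
By (\ref{bound1}), $\Delta_\YM$ is finite for $R=1$, with
\begin{equation}
\Delta_\YM={81\pi^2\over8\lambda N_c}\,I\quad,\qquad0.417<I<1.05\quad,\label{SSresult}
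\end{equation}
where $I=\int_0^\infty dQ^2\,\omega_\YM$ is a pure number.

The Chern-Simons part converges as well. The kernel of $G$ is positive, and it is bounded by the kernel $G_-$ for $\rho_-$ on the half line. Hence $(\psi,G\psi)\leq(\Phi,G_-\Phi)$. The right side is finite by (\ref{quad}), and it scales as $Q^{-9}$ because $y$ scales as $Q^{-3}$. So $\omega_\CS={\cal O}(Q^{-5})$ at large $Q$. At small $Q$ there is no problem, since $(\psi,G\psi)$ never exceeds its value $1/45$ at $Q=0$.

Thus the point-like deformation of Ref.~\cite{GY} needs no cutoff in this model at order $G_F/N_c$. For the value $\kappa=7.45\times10^{-3}$ used there, the prefactor in (\ref{SSresult}) is $3/(64\pi\kappa)=2.003$, and
\begin{equation}
0.83<\Delta_\YM<2.11\quad .
\end{equation}
For non-leptonic kaon amplitudes at $N_c=3$, the term missed by the classical boundary condition is comparable to or larger than the term it keeps.

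\bigskip
{\it (3) Closed form in the Hard Wall model}

We take the model of Refs.~\cite{HS,H1,H2}, with Lagrangian ${1\over2g^2z}\tr(F_L^2+F_R^2)$ on $0<z<z_0$, and add the Chern-Simons term. Matching the quark loop of one chirality fixes $g^2=24\pi^2/N_c$. The IR boundary conditions glue the left and right fields into one, with $y=z^2/(2z_0^2)$ on the left half. This gives
\begin{equation}
\rho={z_0^2\over2\min(y,1-y)}\quad,\qquad f_\pi^2={4\over g^2z_0^2}\quad,\qquad\beta\equiv{2c\over z_0^2}={N_cg^2\over8\pi^2}=3\quad .
\end{equation}

On each half we use $t=Q^2z^2/4$, which runs from 0 to $T=Q^2z_0^2/4$, and denote $d/dt$ by a dot. The two halves $\psi_{L,R}$ of $\psi$ obey $\ddot\psi=\psi/t$, and $\psi_R$ is proportional to $h=\sqrt t\,I_1(2\sqrt t)$. Smoothness at the wall and the Wronskian $\psi_L\dot h-\dot\psi_Lh=1$ give, at $t=T$,
\begin{equation}
\psi_L=\psi_R=P\equiv{1\over2I_0}\quad,\qquad T\dot\psi_R=-T\dot\psi_L=\nu P\quad,\qquad\nu\equiv{\sqrt T\,I_0\over I_1}\quad .
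\end{equation}
From here on the Bessel functions $I_{0,1}$ are evaluated at $Qz_0$.

All the integrals we need follow from three primitives, which can be verified by differentiation,
\begin{eqnarray}
\int{\psi^2\over t}&=&\psi^2+\psi\dot\psi-t\dot\psi^2\quad,\qquad3\int\psi^2=(t-1)\psi^2+2t\psi\dot\psi-t^2\dot\psi^2\quad,\nonumber\\
5\int t\psi^2&=&(t^2-3t)\psi^2+3t^2\psi\dot\psi-t^3\dot\psi^2+3\int\psi^2\quad .
\end{eqnarray}
For the moments $M_n=\int_0^Tdt\,t^n(\psi_L^2+\psi_R^2)$ and $M_n^R=\int_0^Tdt\,t^n\psi_R^2$, they give
\begin{eqnarray}
M_0&=&{1\over3}+{2P^2\over3}(T-1-\nu^2)\quad,\qquad M_1={1\over5}+{2P^2\over5}\left[T^2-2T-1-(T+1)\nu^2\right]\quad,\nonumber\\
M_0^R&=&{P^2\over3}\left[T-(1-\nu)^2\right]\quad,\qquad M_{-1}^R={P^2\over T}(T+\nu-\nu^2)\quad .
\end{eqnarray}
In particular $2T\cN=M_0$.

To apply $G$ we must solve $-\ddot\chi+\chi/t=\eta$. For $\eta=\psi$ a solution vanishing at $t=0$ is $\chi=(t\psi-t^2\dot\psi)/3$, and for $\eta=\psi/t$ it is $\chi=-t\dot\psi$. Given such solutions on the two halves, set $\chi_\pm=(\chi_L\pm\chi_R)/2$. We add multiples of $h$ to impose a Neumann condition on the even part and a Dirichlet condition on the odd part at the wall. Since $\int_0^T\eta h=(\dot h\chi-h\dot\chi)|_T$, the quadratic form in the variable $t$ is
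\begin{eqnarray}
(\eta,G\eta)_t&=&\int_0^Tdt\,(\eta_L\chi_L+\eta_R\chi_R)+C\quad,\label{glue}\\
C&=&2\left[{T\over\nu}\dot\chi_+^2-\chi_+\dot\chi_++\chi_-\dot\chi_--{\nu\over T}\chi_-^2\right]_{t=T}\quad .\nonumber
\end{eqnarray}

For the Chern-Simons part, $\eta=\psi$ and $\omega_\CS=\beta^2(\psi,G\psi)_t/T$. The integral in (\ref{glue}) equals $(2M_1-T^2P^2)/3$. At the wall $(\chi_+,\dot\chi_+,\chi_-,\dot\chi_-)={P\over3}(T,\,1-T,\,T\nu,\,\nu)$, so that
\begin{equation}
C_\CS={2TP^2\over9}\left[{(1-T)^2\over\nu}-1+T+\nu^2-\nu^3\right]\quad .
\end{equation}

For $X$, the source is $\eta_L=\psi_L$ and $\eta_R=(2T/t-1)\psi_R$, and (\ref{NX}) reads
\begin{equation}
2TX=M_1-4TM_0^R+4T^2M_{-1}^R-(\eta,G\eta)_t\quad .
\end{equation}
The integral in (\ref{glue}) now equals ${2\over3}M_1-T^2P^2-2TM_0^R$. The wall values are ${P\over3}(-2T\nu,\,-2\nu-3T,\,T+3T\nu,\,1+3\nu+2T)$, so that
\begin{equation}
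C_\YM={2TP^2\over9}\left[1+9\nu-\nu^2-9\nu^3+14T+{9T^2\over\nu}\right]\quad .
\end{equation}

Collecting the terms, we arrive at
\begin{eqnarray}
2T\omega_\YM&=&{11\over15}+{1\over I_0^2}\bigg[-{11\over30}(1+\nu^2)+T\left({29\over90}-{2\nu\over3}+{146\nu^2\over45}-2\nu^3\right)\nonumber\\
&&\qquad\qquad-\,{61T^2\over45}+{2T^3\over\nu}\bigg]\quad,\label{HWYM}\\
{2T\over\beta^2}\,\omega_\CS&=&{4\over15}+{1\over I_0^2}\bigg[-{2\over15}(1+\nu^2)-T\left({17\over45}+{\nu^2\over45}+{\nu^3\over9}\right)\nonumber\\
&&\qquad\qquad+\,{7T^2\over90}+{T(1-T)^2\over9\nu}\bigg]\quad .\label{HWCS}
\end{eqnarray}
At small $T$ these reduce to $\omega_\YM=1-{35\over16}T+\cdots$ and $\omega_\CS={8\over45}\beta^2T^2+\cdots$, as the general formulas require.\footnote{Equation (\ref{HWYM}) differs from the closed form in Ref.~\cite{H1}, which did not reproduce the chiral limit, as its authors noted. That calculation was revised in Ref.~\cite{H2}, where agreement at leading order in $Q^2$ is reported. We have not compared with Ref.~\cite{H2} diagram by diagram.}

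The Chern-Simons part matters already below the $\rho$ mass. At $Qz_0=2$, that is $Q=0.83\,m_\rho$, the tabulated values $I_0=2.2796$ and $I_1=1.5906$ give $\omega_\YM\simeq0.277$ and $\omega_\CS\simeq0.265$. At large $Q$ the terms multiplied by $1/I_0^2$ are exponentially small, and $\omega_\CS/\omega_\YM\to4\beta^2/11=36/11$. In particular $W_{LLRR}$ changes sign, which by (\ref{bound1}) cannot happen in any model of our class without the anomaly.

The $1/Q^2$ tail makes $\Delta$ grow as $\gamma\log\Lambda$, with
\begin{equation}
\gamma={g^2\over80\pi^2}\left(11+4\beta^2\right)={141\over10N_c}\quad .\label{gamma}
\end{equation}
The traceless symmetric and antisymmetric operators therefore have dimensions $6+\gamma$ and $6-\gamma$. The first term of (\ref{gamma}) is the $AdS_5$ counterpart of the result of Ref.~\cite{Ciccone}, and the second is due to the anomaly. Perturbative QCD gives $\gamma=3\alpha_s/(2\pi)$ at large $N_c$ \cite{PdR}. The sign agrees, but the sizes would match only for $\alpha_sN_c\simeq30$. The Hard Wall model reproduces the short-distance two-point function of QCD, yet it greatly overestimates the running of the weak operators, and it should be used only with a low cutoff.

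\section{Discussion}

We have carried the holographic treatment of the current-current weak interaction to next-to-leading order in $1/N_c$. In a constant background the 5D fluctuations decouple, and the sum of all Witten diagrams reduces to integrals of one bulk-to-boundary propagator. The suppression of $B_K$ and of the $\Delta I=3/2$ amplitude then follows from a variational inequality, independently of the geometry, and the pion form factors set its minimal size.

These statements concern the two-derivative action (\ref{action}), for left-left operators at order $p^2$ with massless quarks. They are not theorems about QCD, and they do not apply to $B_K$ at the physical kaon mass. Models with a bi-fundamental bulk scalar \cite{EKSS} are not covered. In the string construction of the Sakai-Sugimoto model, $\Delta_\CS$ is suppressed by $1/\lambda^2$ relative to (\ref{SSresult}), and so are the quartic Born-Infeld terms, which we have not included.

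Our own bounds also show that $\Delta$ is of order one at $N_c=3$. In the Sakai-Sugimoto model they even allow $1-\Delta$ to be negative. A precise comparison with kaon data will therefore need the next order in $1/N_c$, as well as quark masses. The same background should be useful for left-right operators, where one reads off the response at the opposite boundary.

\end{document}
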